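\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\renewcommand{\thesubsubsection}{\arabic{subsubsection}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand\eq[1]{Eq.~(\ref{eq:#1})}
\newcommand\R{\mathbb R}

\title{Implementing Koopman-von Neumann dynamics on continuous-variable photonic quantum computers at polylogarithmic cost in precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Koopman-von Neumann (KvN) formalism turns a classical differential equation into a Schr\"odinger equation with one qumode per variable. Existing photonic implementations Trotterize this equation, so their number of non-Gaussian gates grows as a power of the inverse error $1/\epsilon$. We give a deterministic circuit that implements the KvN evolution of any polynomial vector field, on states with bounded trajectories, using $O(\log^3(1/\epsilon))$ cubic phase gates. The error is measured in the norm of the quantum state, all squeezing is finite, and the flow need not preserve volume. The count is linear in the number of terms of the vector field, up to logarithms, and polylogarithmic in the energy of the simulated state. We apply the construction to oscillator networks, a discrete-velocity gas and the Korteweg-de Vries equation. For the last, we prove that a single run returns any analytic periodic solution of the partial differential equation at a fixed time, to accuracy $\epsilon$, using $O(\log(1/\epsilon))$ system qumodes and $O(\log^7(1/\epsilon))$ cubic phase gates.
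\end{abstract}

\section{Introduction}

The Koopman-von Neumann (KvN) formalism represents a classical ensemble by a wavefunction whose evolution is linear and unitary, however nonlinear the underlying dynamics~\cite{Joseph}. It suits continuous-variable quantum computing (CVQC), because each classical variable can be held in the amplitude quadrature of one qumode~\cite{Barthe,Cochran}. Gao, Pfister and Bekiranov~\cite{Gao} proposed photonic implementations for harmonic oscillators and for the Korteweg-de Vries (KdV) equation. Their KdV circuit repeats a Trotter step that contains ten cubic phase gates per grid point, and they give no error bound. Cubic phase gates are the scarce resource in quantum optics, so their number is the natural measure of cost.

Better exact decompositions~\cite{Kalajdzievski,Budinger} lower the cost of one Trotter step but leave the number of steps unchanged. A product formula of order $q$ needs about $\epsilon^{-1/q}$ steps to reach error $\epsilon$. Even for bounded Hamiltonians, optimizing $q$ only improves the standard bound to $\exp(O(\sqrt{\log(1/\epsilon)}))$~\cite{Berry}. Recent qubit and hybrid circuits for phase-space transport also rely on product formulas~\cite{Layden,Chandramouli}. Signal processing on qubits~\cite{Low} has logarithmic dependence on the error, but its cost is proportional to the norm of the discretized generator, which grows linearly with the phase-space resolution. The bosonic Solovay-Kitaev theorem of Ref.~\cite{Rudolph} starts from the Fock-basis matrix of the target, whose size grows rapidly with the number of modes and photons. The bosonic solver of Ref.~\cite{Gan} uses qubits and postselection. We know of no earlier CVQC implementation of general nonlinear KvN evolution whose gate count is polylogarithmic in precision and energy.

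In this paper we give one, built from the same gates as Ref.~\cite{Gao}. We use those gates to do arithmetic on quadratures, integrate trajectories coherently, and erase the old coordinates by integrating backward. The erasure is Bennett's method~\cite{Bennett}, and reversible arithmetic has been used to simulate area-preserving maps on qubits~\cite{Georgeot}. On qumodes this method is not enough. The erased register keeps a record of the Jacobian of the flow, and the record does not fade as the squeezing grows. Our main step is to remove that record, which also produces the correct KvN amplitude for compressible flows. We then treat several classical systems, ending with a convergence proof for the KdV equation itself.

\section{Background and Methodology}

\subsection{The KvN Formalism}

Consider the ODE $\dot u=v(u)$ on $\R^N$, with flow $\Phi_t$. With $[Q_j,P_k]=i\delta_{jk}$, its KvN Hamiltonian is~\cite{Joseph}
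\begin{equation}
H_{\rm KvN}=\tfrac12\bigl[P\cdot v(Q)+v(Q)\cdot P\bigr].
\end{equation}
The Schr\"odinger equation reads $\partial_t\psi=-v\cdot\nabla\psi-\frac12(\nabla\cdot v)\psi$, and the method of characteristics solves it:
\begin{equation}\label{eq:sol}
\psi_t(u)=\psi_0(\Phi_{-t}(u))\,\bigl[\det D\Phi_{-t}(u)\bigr]^{1/2}.
\end{equation}
We write $\|\cdot\|$ for the Hilbert-space norm. The symbol $|\cdot|$ denotes the maximum norm of a vector and the induced norm of a matrix.

Powers of linear forms span the polynomials, so every polynomial vector field of degree at most $d$ can be written as
\begin{equation}\label{eq:field}
v_i(u)=\sum_{r=1}^{s}C_{ir}\,(g_r\cdot u)^{d_r},\qquad \sum_j|g_{rj}|\le1,\quad 0\le d_r\le d.
\end{equation}
Each monomial requires $O(1)$ terms. Constants in $O(\cdot)$ depend only on $d$ unless we say otherwise. We take $s\ge N$, adding zero terms if necessary, and let $m$ count the nonzero entries of $C$ and of the $g_r$. The rate of the dynamics is measured by
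\begin{equation}
\Lambda=\max\Bigl\{\max_i\sum_r|C_{ir}|,\ \max_j\sum_{i,r}|C_{ir}g_{rj}|\Bigr\}.
\end{equation}

Given a time $T$ and a number $B\ge1$, we call a smooth normalized state $\psi_0$ \emph{admissible} if, for $0\le t\le T$,
\begin{enumerate}
\item every trajectory that starts in its support stays in the box $|u|\le1$, and
\item $\|\nabla\psi_t\|^2=\sum_j\langle P_j^2\rangle\le B^2$.
\end{enumerate}
Any other box is reduced to this one by a change of units, which is a layer of squeezers. The second condition bounds the energy of the exact state, and it always holds for some $B$. Indeed, differentiating the Schr\"odinger equation gives
\begin{equation}\label{eq:grad}
\frac12\frac{d}{dt}\|\nabla\psi\|^2=-\,{\rm Re}\int\nabla\bar\psi\cdot\Bigl[(Dv)^T\nabla\psi+\tfrac12\psi\,\nabla(\nabla\cdot v)\Bigr]du .
\end{equation}
In the unit box, the absolute row and column sums of $Dv$ are at most $d\Lambda$, hence so is its spectral norm. Also $|\nabla(\nabla\cdot v)|\le d^2\Lambda$. By Gr\"onwall's inequality one may take
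\begin{equation}\label{eq:B}
B=e^{d\Lambda T}\bigl(\|\nabla\psi_0\|+d\sqrt N\bigr).
\end{equation}

\subsection{Quantum Algorithm}

Our circuits consist of one- and two-mode Gaussian gates and cubic phase gates $e^{i\theta Q^3}$.

\begin{theorem}\label{thm:main}
Let $v$ be as in \eq{field}, let $0<\epsilon<1/2$, and put
\[
\ell=\log\frac{s+B+\Lambda T}{\epsilon}.
\]
There is a unitary circuit $\mathcal C$, depending only on $v,T,B,\epsilon$, with
\begin{equation}\label{eq:count}
O\bigl((1+\Lambda T)\,s\,\ell^3\bigr)
\end{equation}
cubic phase gates of strength $O(1)$, such that every admissible $\psi_0$ satisfies
\begin{equation}
\bigl\|\mathcal C(\psi_0\otimes\chi)-\psi_T\otimes\chi\bigr\|\le\epsilon .
\end{equation}
Here $\chi$ is a product of $O(s\ell^3)$ vacuum or squeezed vacuum states, with squeezing parameter $O(\ell)$. The circuit has $O((1+\Lambda T)(m+s\ell)\ell^3)$ Gaussian gates, each with squeezing parameter $O(\ell)$.
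\end{theorem}

If the input is only within $\epsilon'$ of an admissible state, as for a Gaussian, the error grows by at most $\epsilon'$. When $B$ grows polynomially with $T$, the count is linear in $T$ up to logarithms. By \eq{B} it is polynomial in $T$ in every case.

The rest of this section proves the theorem. We divide $[0,T]$ into $n=\max\{1,\lceil 8d^23^d\Lambda T\rceil\}$ steps of length $h=T/n$. The step length does not depend on $\epsilon$. All other parameters are fixed by one number $W\ge c\,(s+B)$, where $c$ is a large constant:
\begin{equation}\label{eq:param}
\eta=W^{-10},\qquad \delta=W^{-20},\qquad \xi=W^{-22},\qquad K=\lceil\log_2(1/\delta)\rceil .
\end{equation}
We use three registers. The system has positions $u\in\R^N$. A second register $w\in\R^N$ starts in the vacuum $\Omega(w)=\pi^{-N/4}e^{-w\cdot w/2}$. Work modes $y_j$ start in squeezed vacua proportional to $\exp(-W^2y_j^2/2\xi^2)$, so that $|y_j|>\xi$ has probability at most $e^{-W^2}$.

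\subsubsection{Arithmetic on qumodes}

The controlled-X gate performs $y_j\mapsto y_j+\theta y_k$. The gate $e^{-i\theta P_jQ_k^2}$ performs $y_j\mapsto y_j+\theta y_k^2$. Since $P_j$ and $Q_k$ commute and
\begin{equation}
6P_jQ_k^2=(P_j+Q_k)^3+(P_j-Q_k)^3-2P_j^3 ,
\end{equation}
it consists of exactly three cubic phase gates and passive optics~\cite{Budinger}. Two such gates, conjugated by a balanced beam splitter, add the product of two positions to a third.

A \emph{program} is a list of assignments. Each defines a new variable as an affine combination of earlier variables or as a product of two of them. We give each variable its own work mode and execute the assignment by adding to that mode. If the mode starts at position $y_j$, the assignment is perturbed by exactly $y_j$.

A \emph{block} runs a program, uses its output, and runs the program backward. The output is either added to a register that the program does not read, or converted to a phase by a momentum displacement of the output mode. The net effect is exactly a shear or a phase, and all work positions return to their initial values. A sequence of blocks therefore acts, for each fixed $y$, as a unitary on the $(u,w)$ registers. We call $y$ \emph{good} if $|y|\le\xi$.

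\subsubsection{Integrating a short trajectory}

We will need the flow, its Jacobian and the transposed Jacobian. All three come from the field
\begin{equation}
F(u,a,b)=h\,\bigl(v(u),\ Dv(u)\,a,\ -Dv(u)^Tb\bigr),
\end{equation}
whose flow at time $\pm1$ is
\begin{equation}\label{eq:Theta}
\Theta_\pm(u,a,b)=\bigl(\Phi_{\pm h}(u),\ D\Phi_{\pm h}(u)\,a,\ D\Phi_{\pm h}(u)^{-T}b\bigr).
\end{equation}
On the complex polydisc $|z|\le3$ in $\mathbb C^{3N}$, \eq{field} bounds both $|F|$ and $|DF|$ by $d^23^dh\Lambda\le1/8$. Hence on $|z|\le2$ the maps $\Theta_\pm$ are holomorphic and $e^{1/8}$-Lipschitz, and they move points by at most $1/8$. For complex $|u|\le2$, the matrices $D\Phi_{\pm h}(u)$ and their transposes are within $e^{1/8}-1$ of the identity.

The following lemma uses Picard iteration on Gauss nodes, a standard integrator~\cite{Dutt,Lee}. We need its stability under a perturbation of every assignment.

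\begin{lemma}\label{lem:ode}
For each sign there is a program with $O(sK^2)$ assignments and the following property. For every complex $z$ with $|z|\le2$, and all complex perturbations of modulus at most $2\xi$, its output is within $O(\delta)$ of $\Theta_\pm(z)$.
\end{lemma}

\begin{proof}
To evaluate $F$, form the numbers $g_r\cdot u$, $g_r\cdot a$ and $h\sum_iC_{ir}b_i$, take $O(s)$ products, and combine them linearly. On $|z|\le3$ all these values are $O(N)$, and those not involving $b$ are $O(1)$. The perturbations therefore change the result by $O(Ns\xi)=O(\delta)$.

Let $t_1,\dots,t_K$ be the Gauss-Legendre nodes on $[0,1]$, with weights $\omega_k>0$ summing to one, and put $t_{K+1}=1$. For data $f=(f_1,\dots,f_K)$, let $p_f$ be the interpolating polynomial of degree less than $K$, and let $\mathcal I_jf=\int_0^{t_j}p_f\,dt$. Gauss quadrature is exact for $|p_f|^2$, so for each component
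\begin{equation}\label{eq:gauss}
|\mathcal I_jf|^2\le\int_0^1|p_f|^2dt=\sum_k\omega_k|f_k|^2\le\max_k|f_k|^2 .
\end{equation}
The program starts from $z_j^{(0)}=z$, performs $K$ sweeps
\begin{equation}
z_j^{(i+1)}=z\pm\mathcal I_j\bigl(F(z_1^{(i)}),\dots,F(z_K^{(i)})\bigr),\qquad j=1,\dots,K+1,
\end{equation}
and outputs $z_{K+1}^{(K)}$. By \eq{gauss} and induction, every iterate has norm at most $2+1/8+O(\delta)\le3$.

The exact solution of $\dot z=\pm F(z)$ is holomorphic and stays in the polydisc for complex $|t|<8$. There $|F(z(t))|\le1/8$. By Cauchy's estimate, the Taylor polynomial of degree less than $K$ approximates $F(z(t))$ on $[0,1]$ to within $8^{-K}/7$. The operator $\mathcal I_j$ integrates that polynomial exactly, so the values $z(t_j)$ satisfy the sweep equation with a defect of at most $8^{-K}$. The errors $E_i=\max_j|z^{(i)}_j-z(t_j)|$ then obey
\[
E_0\le\tfrac18,\qquad E_{i+1}\le\tfrac18E_i+8^{-K}+O(\delta),
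\]
which gives $E_K=O(\delta)$.
\end{proof}

\subsubsection{Moving the wavefunction}

Fix a good $y$. Write $\Phi=\Phi_h$ and $\gamma=\Phi_{-h}$, and let $\tilde\Phi$ and $\tilde\gamma$ be the polynomial maps computed by Lemma~\ref{lem:ode}. A time step begins with three shears:
\begin{equation}\label{eq:shears}
w\mapsto w+\frac{\tilde\Phi(u)-u}{\eta},\qquad u\mapsto u+\eta w,\qquad w\mapsto w+\frac{\tilde\gamma(u)-u}{\eta}.
\end{equation}
They send the wavefunction $\Psi=\psi_t\otimes\Omega$ to $\Psi\circ X_1$, where $X_1$ is the inverse of their composition. Undoing the shears in turn gives
\begin{equation}
X_1(u,w)=\Bigl(\tilde\gamma(u)-\eta w,\ \ \eta^{-1}\bigl[u-\tilde\Phi(\tilde\gamma(u)-\eta w)\bigr]\Bigr).
\end{equation}
This is a volume-preserving bijection of $\R^{2N}$.

Put $\Gamma(u)=D\gamma(u)$, so that $D\Phi(\gamma(u))=\Gamma(u)^{-1}$. On the set $\mathcal G=\{|u|\le1,\ |w|\le W\}$, we compare $X_1$ with
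\begin{equation}
X_0(u,w)=\bigl(\gamma(u),\ \Gamma(u)^{-1}w\bigr).
\end{equation}
This map is injective, and its Jacobian matrix is block triangular with determinant one. Since $\Phi$ is holomorphic and bounded by $3$ on $|u|\le2$, Cauchy's estimate bounds its second-order Taylor remainder independently of $N$. With Lemma~\ref{lem:ode}, we obtain on $\mathcal G$
\[
\tilde\Phi(\tilde\gamma(u)-\eta w)=u-\eta\,\Gamma(u)^{-1}w+O(\delta+\eta^2W^2).
\]
Consequently
\begin{equation}\label{eq:close}
|X_1-X_0|=O(\delta/\eta+\eta W^2)=O(W^{-8})\quad\text{on }\mathcal G .
\end{equation}
The next lemma converts this into a bound on states, with a constant that is only linear in the dimension.

\begin{lemma}\label{lem:maps}
Let $X_0,X_1:\mathcal G\to\R^{2N}$ be injective and volume preserving, with $|X_1-X_0|\le\rho$. For every smooth normalized $\Psi$,
\[
\|\Psi\circ X_1-\Psi\circ X_0\|_{L^2(\mathcal G)}\le12N\sqrt\rho\,\bigl(1+\|\nabla\Psi\|\bigr).
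\]
\end{lemma}

\begin{proof}
Put $r=\sqrt\rho$. The left side is at most $2$, so we may assume $2Nr\le1$. Let $\Psi_r(z)$ be the average of $\Psi$ over the cube of half-side $r$ centered at $z$. Then $\|\Psi_r-\Psi\|\le\sqrt{2N}\,r\|\nabla\Psi\|$.

If $|z-z'|\le\rho$, the cubes centered at $z$ and $z'$ differ only within the shell $r-\rho\le|\,\cdot-z|\le r+\rho$. Thus $|\Psi_r(z)-\Psi_r(z')|\le(\varphi*|\Psi|)(z)$, where $\varphi$ is $(2r)^{-2N}$ times the indicator of the shell centered at the origin. Its integral is
\[
(1+r)^{2N}-(1-r)^{2N}\le4Nr(1+r)^{2N-1}\le12Nr .
\]
Composition with $X_0$ or $X_1$ does not increase $L^2$ norms. The triangle inequality and Young's inequality give the bound $2\sqrt{2N}\,r\|\nabla\Psi\|+12Nr$.
\end{proof}

We have $N\le W$ and $\|\nabla\Psi\|\le B+\sqrt N\le W$. By \eq{close} and Lemma~\ref{lem:maps}, $\Psi\circ X_1$ and $\Psi\circ X_0$ differ by $O(W^{-2})$ in $L^2(\mathcal G)$. By \eq{sol},
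\begin{equation}\label{eq:record}
\Psi\circ X_0=\psi_{t+h}(u)\,\Omega_u(w),\qquad
\Omega_u(w)=\pi^{-N/4}(\det S)^{-1/2}e^{-w^TS^{-2}w/2},
\end{equation}
where $S=S(u)=(\Gamma\Gamma^T)^{1/2}$. Write $S^2=I+Z$. Then $|Z|\le e^{1/4}-1<1/3$, so the eigenvalues of $S^2$ lie in $[2/3,4/3]$.

Extend the state in \eq{record} by zero to $|u|>1$, where $\psi_{t+h}$ vanishes. It is normalized, and its norm outside $\mathcal G$ is at most $\sqrt{2N}e^{-3W^2/8}=O(W^{-2})$. The normalized state $\Psi\circ X_1$ therefore has norm $1-O(W^{-2})$ on $\mathcal G$, and hence norm $O(1/W)$ outside $\mathcal G$. Altogether,
\begin{equation}\label{eq:moved}
\bigl\|\Psi\circ X_1-\psi_{t+h}(u)\,\Omega_u(w)\bigr\|=O(1/W).
\end{equation}

\subsubsection{Restoring the ancillas}

The state $\Omega_u$ depends on $u$ and does not depend on $\eta$. Discarding it would decohere the system by an amount that no choice of $\eta$ reduces. We instead return it to the vacuum, under the control of $u$.

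For a real symmetric matrix $Y$, define $G_Q(Y)=e^{iQ^TYQ/2}$ and $G_P(Y)=e^{-iP^TYP/2}$ on the $w$ register. We claim that
\begin{equation}\label{eq:unsq}
G_Q(S-S^2)\,G_P(-S^{-1})\,G_Q(S-I)\,G_P(I)\ \Omega_u=\Omega ,
\end{equation}
with no phase factor. This is the familiar factorization of a magnifier into lenses and free propagation. A phase depending on $u$ would spoil the algorithm, so we verify it.

An orthogonal change of coordinates reduces the claim to one mode, with $S>0$ a number. On the Gaussians $\pi^{-1/4}\alpha^{-1/2}e^{i\beta w^2/2\alpha}$, the gate $G_Q(Y)$ acts by $\beta\mapsto\beta+Y\alpha$. The gate $G_P(Y)$ acts by $\alpha\mapsto\alpha+Y\beta$, with the square root continued along this segment. The four gates give
\begin{equation}\label{eq:path}
(\alpha,\beta):\quad \bigl(S,\tfrac iS\bigr)\to\bigl(S+\tfrac iS,\tfrac iS\bigr)\to\bigl(S+\tfrac iS,\,S^2-S+i\bigr)\to\bigl(1,\,S^2-S+i\bigr)\to(1,i).
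\end{equation}
The path of $\alpha$ stays in the right half-plane, so the square root ends at $+1$. This proves \eq{unsq}. Each state in \eq{path} has position variance $|\alpha|^2/2=O(1)$ and momentum variance $|\beta|^2/2=O(1)$.

The gate $G_P(I)$ is Gaussian. Each of the other three is a phase, after a $90^\circ$ rotation of the $w$ modes in the case of $G_P$. The phases are combinations of $w\cdot w$ and of
\begin{equation}\label{eq:series}
w^TS^\nu w=W^2\sum_{k\ge0}\binom{\nu/2}{k}\,a_0\cdot Z^ka_0,\qquad a_0=w/W,\quad\nu\in\{-1,1,2\}.
\end{equation}
All the binomial coefficients have modulus at most one.

To compute \eq{series} on $\mathcal G$, first compute $\tilde\gamma(u)$. By \eq{Theta}, $\Gamma^Ta$ is the third component of $\Theta_+(\gamma(u),0,a)$, and $\Gamma a$ is the second component of $\Theta_-(u,a,0)$. Two calls to Lemma~\ref{lem:ode} thus give $Za=\Gamma\Gamma^Ta-a$ with error $O(\delta)$ whenever $|a|\le3/2$. Iterating from $a_0$ produces vectors $a_1,\dots,a_K$. Since $|Z|<1/3$, induction gives $|a_k|\le3/2$ and $|a_k-Z^ka_0|=O(\delta)$. Truncating the series at $k=K$ then yields the phase with error
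\[
O\bigl(W^2N(K\delta+3^{-K})\bigr)=O(W^{-16}).
\]
This program has $O(sK^3)$ assignments.

Replace the three exact gates in \eq{unsq} by the corresponding blocks, one at a time. Each comparison is made on a state $\psi_{t+h}(u)$ times a Gaussian from \eq{path}. In the representation where the gate is diagonal, that state has norm $O(\sqrt N e^{-c'W^2})$ outside $\mathcal G$, for an absolute constant $c'>0$. Each replacement therefore costs $O(W^{-16})$. Together with \eq{moved}, this shows that for every good $y$ one time step maps $\psi_t\otimes\Omega$ to within $O(1/W)$ of $\psi_{t+h}\otimes\Omega$.

\subsubsection{Error and resource count}

All blocks share the same $O(sK^3)$ work modes. The values of $y$ that are not good have total probability $O(sK^3e^{-W^2})$. Integrating the squared error over $y$ shows that the step unitary $\mathcal C_h$ satisfies
\begin{equation}
\|\mathcal C_h(\psi_t\otimes\chi)-\psi_{t+h}\otimes\chi\|=O(1/W),
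\end{equation}
where $\chi$ is the initial state of the $w$ and work registers. By unitarity, $\mathcal C=\mathcal C_h^n$ has error $O(n/W)$. We choose $W=c\,(s+B+n)/\epsilon$ with $c$ large. The error is then at most $\epsilon$, and $K=O(\log W)=O(\ell)$.

A step contains five blocks and $O(sK^3)$ products. Each product uses at most six cubic phase gates of strength $O(1)$, which gives \eq{count}. A call to Lemma~\ref{lem:ode} uses $O(K^2(m+sK))$ Gaussian gates, and a step makes $O(K)$ calls. Every affine coefficient is at most $W^{10}$, and the work modes have squeezing parameter $23\log W$. This completes the proof of Theorem~\ref{thm:main}.\qed

Long sequences of cubic gates can generate enormous energies. The saving in Theorem~\ref{thm:main} does not rely on this.

\begin{proposition}
After every assignment in $\mathcal C$, the state is within $O(\epsilon)$ of a state with mean photon number $W^{O(1)}$.
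\end{proposition}

\begin{proof}
Call a state tame if the radius of its support and the norm of its gradient are both $W^{O(1)}$. A tame state has mean photon number $W^{O(1)}$. Start the shears of a step from $\psi_t\otimes\chi$. Start each phase block from the ideal state used for it above, in the representation where the block is diagonal. Cut off these states smoothly to $|w|\le W$ and $|y|\le\xi$. They are then within $O(\epsilon)$ of the actual states. They are also tame, because Cauchy's estimate bounds the derivatives of $S(u)$.

On these supports, and on their images under the shears, all programs receive inputs in the ranges analyzed above. All stored values are therefore $W^{O(1)}$. A partly executed program preserves tameness, since its inverse recovers each $y_j$ by subtracting an affine or quadratic function of stored values. A complete block is a shear or phase given by a program output. That output remains $W^{O(1)}$ under complex changes of size $\xi$ in the inputs and in $y$, so its gradient is $W^{O(1)}$ by Cauchy's estimate. A complete block thus preserves tameness too. Finally, the state after any assignment is a partly executed program applied to the state before or after a block, and a step has only five blocks.
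\end{proof}

\section{KvN case studies and proposed CVQC implementations}

We now evaluate the cost for the systems considered in Ref.~\cite{Gao}, and for a model of the gas kinetics that motivated that work. All results are analytical.

\subsection{Harmonic and anharmonic oscillator networks}

For a linear system $\dot u=\mathsf Mu$, neither Trotterization nor cubic gates are needed. The singular value decomposition of $e^{T\mathsf M}$ gives two interferometers around one layer of squeezers. This is a case of the known Bloch-Messiah reduction~\cite{Braunstein}.

Theorem~\ref{thm:main} becomes relevant when the springs are nonlinear. On a graph with $N/2$ vertices and maximum degree $\Delta$, take
\begin{equation}
H^{\rm(class.)}=\sum_j\Bigl(\frac{p_j^2+q_j^2}{2}+\frac{\kappa_4}{4}q_j^4\Bigr)+\frac\kappa2\sum_{\{j,k\}}(q_j-q_k)^2,\qquad\kappa,\kappa_4\ge0,
\end{equation}
where the second sum runs over edges. A state supported on energies at most $E$ stays in the box of radius $\sqrt{2E}$. In units of this radius, $s=3N/2$ and $\Lambda\le1+2\kappa\Delta+2\kappa_4E$. The circuit uses $O((1+\Lambda T)N\ell^3)$ cubic phase gates.

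\subsection{Discrete-velocity gas}

Let $u_i$ be the population of the $i$th velocity in a spatially homogeneous gas. Suppose there are $N_c$ collision types $c=(i,j;k,l)$, each involving four distinct velocities, with rates $\sigma_c\ge0$. The kinetic equation is
\begin{equation}
\dot u=\sum_c\sigma_c\,(u_ku_l-u_iu_j)\,(\mathbf e_i+\mathbf e_j-\mathbf e_k-\mathbf e_l).
\end{equation}
It preserves positivity and total mass, so trajectories that start in $\{u_i\ge0,\ \sum_iu_i\le1\}$ stay in the unit box. The divergence $-\sum_c\sigma_c(u_i+u_j+u_k+u_l)$ is not constant, which Theorem~\ref{thm:main} allows.

Writing each product as a difference of two squares gives $s\le N+4N_c$ and $\Lambda\le4\sigma$, where $\sigma=\max_i\sum_{c\ni i}\sigma_c$. The circuit uses $O((1+\sigma T)(N+N_c)\ell^3)$ cubic phase gates.

\subsection{Korteweg-de Vries equation}

\subsubsection{KvN formalism}

The KdV equation is
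\begin{equation}\label{eq:kdv}
u_t-6uu_x+u_{xxx}=0 .
\end{equation}
Reference~\cite{Gao} implements the KvN Hamiltonian of the periodic lattice
\begin{equation}
\dot u_j=-\frac{3}{\Delta x}(u_{j+1}^2-u_{j-1}^2)-\frac{u_{j-2}-2u_{j-1}+2u_{j+1}-u_{j+2}}{2\Delta x^3},
\end{equation}
at a cost of $10Np$ cubic phase gates for $p$ Trotter steps. For a first-order formula, $p$ is generically proportional to $1/\epsilon$. On states whose trajectories satisfy $|u|\le R$, this lattice has $s=2N$ and $\Lambda=3/\Delta x^3+6R/\Delta x$. Theorem~\ref{thm:main} implements the same Hamiltonian with $O((1+\Lambda T)N\ell^3)$ cubic phase gates.

To approximate \eq{kdv} itself, second-order differences would still need $N\propto\epsilon^{-1/2}$, which puts the formal cost of the Trotter scheme at $\epsilon^{-3/2}$ or more. We use a Fourier-Galerkin discretization, whose rapid convergence is well known in numerical analysis~\cite{Maday,Bjorkavag}.

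Let $x$ have period $2\pi$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to the measure $dx/2\pi$. Let $f_1,\dots,f_N$ be the orthonormal functions $1$, $\sqrt2\cos kx$ and $\sqrt2\sin kx$ for $1\le k\le M$, so that $N=2M+1$. Let $\Pi$ project onto their span. The qumodes hold the coefficients of $V=\sum_jV_jf_j$, which evolves by
\begin{equation}\label{eq:gal}
V_t=-V_{xxx}+3\,\Pi(V^2)_x .
\end{equation}
This field is divergence free. Indeed $\sum_jf_j^2=N$, so its divergence is $\sum_j\langle f_j,6(Vf_j)_x\rangle=3N\langle V_x,1\rangle=0$.

The nonlinear term of $\dot V_i$ is $-3\langle f_i',V^2\rangle$. The trapezoidal rule on $3M+1$ equally spaced points $x_r$ evaluates it exactly. It therefore has the form of \eq{field}, with
\[
g_{rj}=\frac{f_j(x_r)}{\sqrt2N},\qquad C_{ir}=-\frac{6N^2f_i'(x_r)}{3M+1}.
\]
The linear term has one entry of size at most $M^3$ in each row and column. Hence $s=O(N)$ and $\Lambda=O(N^3)$.

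\subsubsection{Photonic CVQC implementation}

Analytic periodic initial data remain analytic under \eq{kdv}; see Ref.~\cite{Kappeler}. We accordingly consider real solutions whose Fourier coefficients satisfy
\begin{equation}\label{eq:an}
|\hat u_k(t)|\le Ae^{-\mu|k|},\qquad0\le t\le T .
\end{equation}
In the rest of this section, constants may depend on $A$ and $\mu$.

\begin{theorem}\label{thm:kdv}
Let $0<\epsilon<1/4$ and $L=T+\log(1/\epsilon)$. There is a circuit, depending only on $A,\mu,T,\epsilon$, with $O(L)$ system qumodes, $O(L^4)$ ancillas and $O((1+T)L^7)$ cubic phase gates, with the following property.

Let $u$ be any solution of \eq{kdv} satisfying \eq{an}. Prepare the system in squeezed vacua, with squeezing parameter $O(L)$, displaced to the coefficients of $\Pi u(0)$. Then one run, followed by homodyne detection of the amplitude quadratures, returns $V$ with $\|V-u(T)\|_2\le\epsilon$ with probability at least $1-\epsilon^2$.
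\end{theorem}

\begin{proof}
The projection $U=\Pi u$ satisfies \eq{gal} with an additional term $\mathcal R=3\Pi(u^2-U^2)_x$. By \eq{an},
\[
\|\mathcal R\|_2\le3M\sup|u+U|\;\|u-U\|_2\le c_1Me^{-\mu M}
\]
for a constant $c_1$. Let $V$ solve \eq{gal} and put $\zeta=V-U$. Then $\zeta_t=-\zeta_{xxx}+3\Pi(2U\zeta+\zeta^2)_x-\mathcal R$. Integration by parts removes the dispersive and cubic terms from the energy identity, leaving
\[
\tfrac12\tfrac{d}{dt}\|\zeta\|_2^2=3\langle U_x,\zeta^2\rangle-\langle\zeta,\mathcal R\rangle .
\]
With $\lambda=3A\sum_{k\in\mathbb Z}|k|e^{-\mu|k|}\ge3\sup|U_x|$, it follows that
\begin{equation}\label{eq:gron}
\|\zeta(t)\|_2\le e^{\lambda T}\bigl(\|\zeta(0)\|_2+c_1TMe^{-\mu M}\bigr).
\end{equation}

Put $r_0=\epsilon e^{-\lambda T}/4N^2$. We can choose $M=O(L)$ so that $c_1TMe^{-\mu M}\le r_0$ and $\|u-U\|_2\le\epsilon/2$. By \eq{gron}, every trajectory with $\|\zeta(0)\|_2\le r_0$ satisfies $\|\zeta(t)\|_2\le\epsilon/2N^2$ on $[0,T]$. Since $\sup|\zeta_x|\le M\sqrt N\|\zeta\|_2\le1$, these trajectories obey
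\begin{equation}\label{eq:tube}
\|V(T)-u(T)\|_2\le\epsilon,\qquad|V_j|\le\sqrt2A+1,\qquad3\sup|V_x|\le\lambda+3 .
\end{equation}

Give each input mode the position standard deviation $\sigma_0=\epsilon r_0/(16\sqrt N)$. By Chebyshev's inequality, the input has norm at most $\epsilon/8$ outside the Euclidean ball of radius $r_0/2$ around $U(0)$. A smooth cutoff and normalization produce a state $\psi_0$ within $\epsilon/4$ of the input. It is supported in the ball of radius $r_0$, and $\|\nabla\psi_0\|=O(\sqrt N/\sigma_0)$.

The quadratic form of $Dv$ at $V$, evaluated on a trigonometric polynomial $f$ of degree at most $M$, is $3\langle V_x,f^2\rangle$. By \eq{tube}, the symmetric part of $Dv$ has spectral norm at most $\lambda+3$ on the support of $\psi_t$. Only that part enters \eq{grad}, and the divergence vanishes. Therefore $\|\nabla\psi_t\|\le e^{(\lambda+3)T}\|\nabla\psi_0\|=e^{O(L)}$.

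After rescaling by the constant $\sqrt2A+1$, the state $\psi_0$ is admissible with $\log B=O(L)$. Apply Theorem~\ref{thm:main} with error $\epsilon/2$, $s=O(L)$, $\Lambda=O(L^3)$ and $\ell=O(L)$. This gives the stated resources. The output is within $3\epsilon/4$ of $\psi_T\otimes\chi$, which by \eq{tube} is supported on $\|V-u(T)\|_2\le\epsilon$. The probability of any other outcome is less than $\epsilon^2$.
\end{proof}

No averaging over runs is needed. The lower bound of Ameri et al.~\cite{Ameri} for KdV counts copies of an amplitude-encoded initial state, and does not apply to this encoding.

\section{Concluding Remarks and Future Work}

KvN evolution under a polynomial vector field can be implemented with Gaussian and cubic phase gates at a cost polylogarithmic in precision and energy. The circuit is deterministic and restores its ancillas. For the KdV lattice of Ref.~\cite{Gao}, it replaces a factor $1/\epsilon$ in the number of cubic gates by $\log^3(1/\epsilon)$. With a spectral discretization, the total cost of solving the partial differential equation is also polylogarithmic in $1/\epsilon$.

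The result is asymptotic and assumes ideal gates. It saves cubic gates at the price of ancillas and squeezing. The exponents in \eq{param} are not optimized, and the squeezing they call for is far beyond current experiments. Trotterization is likely to remain preferable at low accuracy.

We claim no speedup over classical computation. When the input is Gaussian and only amplitude quadratures are measured, a classical computer can draw an initial point and follow its trajectory with the integrator of Lemma~\ref{lem:ode}. Any advantage has to use the coherence of $\psi_T$, as amplitude estimation and related algorithms do~\cite{Joseph,Layden}. This is why we have bounded the error of the state itself. Future work could address tolerance to photon loss, the smallest possible power of $\ell$, and whether the integrability of KdV improves the dependence on $T$ in Theorem~\ref{thm:kdv}.

\end{document}
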